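\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question1}{Question 1}
\newtheorem*{question2}{Question 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

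\title[Dense graphs, definable choice and exchange]{Dense graphs and definable choice in structures with the exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every o-minimal theory in a countable language is the open core of a theory that has the exchange property, has definable choice, and defines a function with dense graph. There are such examples on the real field, which answers a question of Block Gorman, Caulfield and Hieronymi. The same construction shows that every geometric theory in a countable language has a geometric expansion with definable Skolem functions.
\end{abstract}

\maketitle

\section{Introduction}

Dolich, Miller and Steinhorn \cite{DMS,DMS2} asked which familiar properties of o-minimal structures force a structure with o-minimal open core to be o-minimal, or at least to define no dense graphs. Block Gorman, Caulfield and Hieronymi \cite{BCH} answered several of these questions by separate counterexamples. Here we produce two of their pathologies simultaneously, over an arbitrary o-minimal theory in a countable language.\newline

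\noindent Let $\calR$ expand a dense linear order without endpoints. Its \textbf{open core} $\calR^{\circ}$ is the reduct generated by the open definable sets. A theory $T'$ is an \textbf{open core of} a theory $T$ if the open core of each model of $T$ is interdefinable with a model of $T'$. We say that $T$ has the \textbf{exchange property} (short: $T\models\EP$) if in all of its models $a\in\dcl(Bb)\setminus\dcl(B)$ implies $b\in\dcl(Ba)$.

\begin{question1}[{\cite[Section 1]{BCH}, after \cite[p.~705]{DMS2}}]
Suppose that $\widetilde T$ has an o-minimal theory of ordered fields as an open core. Does $\widetilde T\models\EP$ prevent the models of $\widetilde T$ from defining a function whose graph is somewhere dense?
\end{question1}

\noindent For ordered groups the answer is negative by \cite{BCH}, where the counterexample is a $\Q(t)$-vector space structure on $(\R,<,+)$. Chini \cite{Chini} placed this example in a large family of generic endomorphisms over o-minimal theories. He found variants of finite dp-rank, but also showed that within this family the exchange property occurs only over ordered vector spaces. Over fields, generic derivations \cite{FK} have dense graphs and add no open sets, but they violate the exchange property. We answer Question 1 negatively by expanding the real field by a single unary function.\newline

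\noindent We say that $\calR$ has \textbf{definable Skolem functions} if for each definable family $(X_a)$ of nonempty sets there is a definable map $g$ with $g(a)\in X_a$. It has \textbf{definable choice} if we can also arrange that $g(a)=g(b)$ whenever $X_a=X_b$. By \cite[Theorem 4.1]{BCH}, Skolem functions can be added to any definably complete, uniformly finite theory without changing its open core. This answered a question from \cite[p.~1409]{DMS}. The functions used there are Winkler's generic ones \cite{W75}. They can have infinitely many infinite fibers, and so they destroy the exchange property. The following stronger form of the question therefore remains.

\begin{question2}
Suppose that $\widetilde T$ has an o-minimal open core, the exchange property and definable Skolem functions. Is $\widetilde T$ o-minimal? What if it has definable choice?
\end{question2}

\noindent Both answers are negative, and we do not need to start from an o-minimal theory. Following Gagelman \cite{Gag}, call a theory with the exchange property \textbf{surgical} if no definable equivalence relation on the universe of a model has infinitely many infinite classes. O-minimal theories are surgical. Call a structure \textbf{full} if it is uncountable and each infinite definable subset of its universe has the cardinality of the universe.

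\begin{thmA}
Let $T$ be a complete theory in a countable language $\calL$ that extends the theory of dense linear orders without endpoints, and suppose that $T\models\EP$. Then $T$ has a complete extension $\widetilde T$ in a countable language such that
\begin{enumerate}[(1)]
\item $\widetilde T\models\EP$,
\item every open set, of any arity, definable in a model of $\widetilde T$ is $\calL$-definable,
\item $\widetilde T$ defines a unary function with dense graph, and
\item $\widetilde T$ has definable Skolem functions.
\end{enumerate}
There is such a $\widetilde T$ with definable choice if and only if $T$ is surgical. In both statements, $\widetilde T$ can be taken to be the theory of an expansion of any given full model of $T$.
\end{thmA}

\begin{corB}
Let $\calR$ be an o-minimal expansion of $(\R,<)$ in a countable language, for instance the real field or $\R_{\exp}$. There is $f:\R\to\R$ with dense graph such that the theory of $(\calR,f)$ has the exchange property and has the theory of $\calR$ as an open core. Some expansion of $(\calR,f)$ retains these two properties and has definable choice, hence eliminates imaginaries.
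\end{corB}

\noindent A theory, ordered or not, is \textbf{geometric} if algebraic closure satisfies exchange in its models and it eliminates $\exists^{\infty}$.

\begin{corC}
Every complete geometric theory with infinite models in a countable language has a geometric expansion with definable Skolem functions.
\end{corC}

\noindent We do not know whether countability can be dropped; in particular $\R_{\mathrm{an}}$ is not covered. Our expansions of fields have the independence property, so they say nothing about the question on NIP fields in \cite{BCH}.\newline

\noindent The proof uses Hrushovski's method \cite{H92,H93} of introducing a predimension and bounding the number of copies of each minimal extension of predimension zero. Our predimension is that of a generic function, as in Zilber \cite{Z02}, and our clusters are modeled on the pseudo-Morley sequences of \cite{BMZ}. Hrushovski's fusion relies on canonical parameters of stationary types, which we do not have. We avoid them by amalgamating only over sets whose extensions all have strictly positive predimension, as in \cite{H97}. The axioms then have to include negative conditions, much like the semigenericity axioms of Baldwin and Shelah \cite{BS97}. The final iteration follows \cite{KR18,BCH}.

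\subsection*{Notation} Definable means definable with parameters. Tuples are finite unless we say otherwise, and juxtaposition denotes union. A tuple \emph{lies in} a set $A$ if all its coordinates belong to $A$. For a set $G$ of tuples, $G\cap A$ is the set of those that lie in $A$, and $G\setminus A$ is the set of the others. Inside a rank or a closure operator, a set of tuples stands for the set of their coordinates.

\section{Question 1}

Let $T$ be as in Theorem A and let $\U$ be a monster model of $T$. \emph{If $T$ is surgical, we add all imaginary sorts of $T$ to $\U$ and to all other models. Otherwise we use only the home sort.} The symbols $\acl$ and $\tp$, and the word automorphism, refer to $\calL$. All other models of $T$ are small elementary substructures of $\U$.\newline

\noindent Fix a nonempty $\emptyset$-definable set $D$ and a $\emptyset$-definable set $\Gamma$ of pairs $(u,v)$, with $u\in D$ and $v$ in the home sort, such that the fiber $\Gamma_u$ is infinite for every $u\in D$. Let $\calL_f$ be $\calL$ together with a symbol for a function $f$ from $D$ to the home sort. We will prove the following.

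\begin{thm}\label{thm:step}
There is an $\calL_f$-theory $T^*\supseteq T$, implying $f(u)\in\Gamma_u$ for all $u\in D$, such that
\begin{enumerate}[(i)]
\item every full model of $T$ expands to a full model of $T^*$,
\item $T^*\models\EP$,
\item every open set definable in a model of $T^*$ is $\calL$-definable,
\item if $D$ is the home sort and $\Gamma=D^2$, then the graph of $f$ is dense.
\end{enumerate}
\end{thm}

\noindent Applied to the real field, this answers Question 1.

\subsection{Ranks}

In the home sort $\acl$ and $\dcl$ agree, because of the order. The next lemma is well known; compare \cite[1.17]{DMS}.

\begin{lemma}\label{lem:uf}
No definable function from the home sort to itself has infinitely many infinite fibers, and $T$ eliminates $\exists^\infty$ in the home sort.
\end{lemma}
\begin{proof}
Given such a function defined over $C$, take $b\notin\dcl(C)$ with infinite fiber, and $a\notin\dcl(Cb)$ in this fiber. This contradicts $\EP$. If $T$ did not eliminate $\exists^\infty$, some definable family would have an infinite member $X$ with all first-order properties shared by the finite members. Then $x\mapsto\max\{y\in X: y\le x\}$ would have infinitely many infinite fibers.
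\end{proof}

\noindent Thus $T$ is geometric. Let $\rk(a/B)$ be the usual $\acl$-rank, extended to imaginaries as in \cite{Gag}. For a $B$-definable set $X$ put $\dim X=\max_{a\in X}\rk(a/B)$. Write $A\ind_BC$ if $\rk(a/BC)=\rk(a/B)$ for all tuples $a$ from $A$.

\begin{fact}[{\cite[Section 3]{Gag}, \cite[Section 2]{Joh}}]\label{fact:rank}
The rank takes values in $\N$, is automorphism invariant, and does not increase when $B$ grows. Elements of the home sort have rank at most $1$. Moreover:
\begin{enumerate}[(R1)]
\item $\rk(ab/B)=\rk(a/B)+\rk(b/Ba)$.
\item Dimension is independent of the parameter set and definable in families. If $\rk(a/B)\le k$, then there are a formula $\theta(x,z)$ and $b$ in $B$ such that $\theta(a,b)$ holds and $\theta(a',b')$ always implies $\rk(a'/b')\le k$.
\item The relation $\ind$ is symmetric and transitive. For all small $A,B,C$ there is an automorphism $\sigma$ over $B$ with $\sigma(A)\ind_BC$.
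\item $\rk(a/B)=0$ if and only if $a$ lies in $\acl(B)$.
\end{enumerate}
\end{fact}

\noindent Only (R4) needs $T$ to be surgical when imaginaries are present. Since we defined that notion in one variable, we recall the argument. Suppose $\rk(e/B)=0$ and $e\notin\acl(B)$. Enlarging $B$, we may assume $e\in\acl(Ba)$ for a single $a$ in the home sort. Replacing $e$ by the code of its set of conjugates over $Ba$, we get $e=g(a)$ with $g$ definable over $B$. By (R1), $\rk(a/Be)=1$. So $g$ has an infinite fiber over each of the infinitely many conjugates of $e$, and $T$ is not surgical.\newline

\noindent By a standard chain argument, every small set is contained in a full model of $T$ of larger cardinality.

\begin{lemma}\label{lem:generic}
Let $K\models T$ be full, let $B\subseteq K$ with $|B|<|K|$, and let $Y$ be $B$-definable of dimension $d$. Then some $b\in Y$ with $\rk(b/B)=d$ lies in $K$.
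\end{lemma}
\begin{proof}
Take $b_0\in Y$ of rank $d$ over $B$, and elements $c=(c_1,\dots,c_k)$ of the home sort, independent over $B$, with $b_0$ in $\acl(Bc)$. Some $\eta(y,x)\in\tp(cb_0/B)$ implies $x\in Y$ and $\rk(y/Bx)\le k-d$. Since $\exists^\infty y_1\cdots\exists^\infty y_k\exists x\,\eta$ holds and $K$ is full, $\eta$ has a solution $(c',b)$ in $K$ with $\rk(c'/B)=k$. Then $\rk(b/B)\geq d$ by (R1).
\end{proof}

\subsection{Admissible graphs}

We call an element $(u,v)$ of $\Gamma$ a \textbf{point}, with \textbf{argument} $u$ and \textbf{value} $v$. A \textbf{graph} is a set of points with pairwise distinct arguments. For a finite set $S$ of points put
\[
\delta(S/A):=\rk(S/A)-|S|.
\]
If $S,S'$ are disjoint and $B\supseteq AS$, then
\begin{equation}\label{eq:add}
\delta(S\cup S'/A)=\delta(S/A)+\delta(S'/AS)\ge\delta(S/A)+\delta(S'/B).
\end{equation}
A set $A$ is \textbf{closed for} a graph $G$ if $A=\acl(A)$ and $\delta(S/A)>0$ for all nonempty finite $S\subseteq G\setminus A$. By \eqref{eq:add}, if $A\subseteq B$ is closed for $G\cap B$ and $B$ is closed for $G$, then $A$ is closed for $G$.

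\begin{defn}
A finite set $S$ of points is \textbf{rigid} over $C$ if $\delta(S\setminus S'/CS')\le0$ for all $S'\subseteq S$. It is \textbf{primitive} over $C$ if it is nonempty and
\begin{enumerate}[(P1)]
\item $\delta(S/C)\le0$,
\item $\delta(S\setminus S'/CS')<0$ whenever $\emptyset\ne S'\subsetneq S$,
\item if $S=\{(u,v)\}$, then $v\in\acl(Cu)$.
\end{enumerate}
An $\calL$-formula $\rho(t,z)$ is rigid (primitive) if $\rho(s,c)$ always implies that $s$ lists, without repetition, a set of points that is rigid (primitive) over $c$.
\end{defn}

\noindent Primitive sets are rigid, and both properties persist when $C$ grows. If $S$ is rigid over $C$ and $S'\subseteq S$, then $S\setminus S'$ is rigid over $CS'$. A finite disjoint union of sets rigid over $C$ is rigid over $C$. By (R2), each instance of primitivity is witnessed by a primitive formula. A \textbf{$G$-solution} of $\rho(t,c)$ is a solution all of whose points belong to $G$.

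\begin{lemma}\label{lem:closed}
Let $G$ be a graph and $A=\acl(A)$.
\begin{enumerate}[(i)]
\item If $A$ is closed for $G$, then every $S\subseteq G$ that is primitive over $A$ lies in $A$.
\item If no point of $G\setminus A$ has its argument in $A$, and no subset of $G\setminus A$ is primitive over $A$, then $A$ is closed for $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), rigidity gives $\delta(S\setminus A/A)\le0$, so $S\setminus A$ is empty. For (ii), suppose $S\subseteq G\setminus A$ is a minimal nonempty set with $\delta(S/A)\le0$. Then (P2) holds by \eqref{eq:add}. If $S=\{(u,v)\}$, then $\rk(uv/A)\le 1\le\rk(u/A)$, which gives (P3). So $S$ is primitive over $A$, a contradiction.
\end{proof}

\noindent A \textbf{code} is a primitive formula $\psi(t_0;t_1,\dots,t_r)$, with parameter variables $t_1,\dots,t_r$, where $r\ge1$ and all $t_i$ are $n$-tuples of variables for points. A \textbf{$\psi$-cluster} is a set of pairwise disjoint $n$-tuples of distinct points such that $\psi(s_0;s_1,\dots,s_r)$ holds for all distinct members $s_0,\dots,s_r$. Here disjoint means having no point in common; points may share coordinates. As $\calL$ is countable, we can list the codes as $(\psi_j)_{j\in\N}$, with associated numbers $n_j,r_j$. Put
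\[
w:=\dim\Gamma,\qquad \beta_j:=2r_j+r_jn_jw,\qquad \mu_j:=3\beta_j+j+1.
\]

\begin{defn}
A graph is \textbf{admissible} if for no $j$ does it contain a $\psi_j$-cluster with $\mu_j$ members. Let $T_\mu$ be the $\calL_f$-theory extending $T$ which says that the graph of $f$ is an admissible subset of $\Gamma$.
\end{defn}

\noindent For $M\models T_\mu$ let $G_M$ be the graph of $f$ in $M$. For models of $T_\mu$ we write $M\le N$ if $M$ is an $\calL_f$-substructure of $N$ and is closed for $G_N$. This relation is transitive. The union $N$ of a $\le$-chain is a model of $T_\mu$, and $M\le N$ for each $M$ in the chain.

\begin{lemma}\label{lem:cluster}
Let $A$ be closed for $G$. If more than $\beta_j$ members of a $\psi_j$-cluster in $G$ have a point lying in $A$, then the whole cluster lies in $A$.
\end{lemma}
\begin{proof}
If $r_j$ members lie in $A$, then all others are primitive over $A$, and Lemma \ref{lem:closed} applies. Suppose not. Then more than $r_j+r_jn_jw$ members have a point in $A$ without lying in $A$. Let $c$ consist of $r_j$ of these, and let $s_1,\dots,s_k$ be $k:=r_jn_jw$ further ones. By (P2), $\delta(s_i\setminus A/Ac)\le-1$. So the nonempty set $S=\bigcup_i(s_i\setminus A)$ satisfies
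\[
\delta(S/A)\le\rk(c/A)+\sum_i\delta(s_i\setminus A/Ac)\le r_jn_jw-k=0,
\]
a contradiction.
\end{proof}

\noindent We next check that admissibility does not prevent $f$ from being total.

\begin{lemma}\label{lem:free}
Let $G$ be an admissible graph lying in $C$. Let $p=(u,v)$ be a point such that $u$ is not an argument of $G$ and $v\notin\acl(Cu)$. Then $G':=G\cup\{p\}$ is admissible, and
\begin{enumerate}[(i)]
\item every subset of $G'$ that is primitive over $C$ is contained in $G$,
\item if $A\subseteq C$ is closed for $G$ and all elements of $D\cap A$ are arguments of $G$, then $A$ is closed for $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{p\}$ violates (P3). A larger $S\subseteq G'$ containing $p$ violates (P2) with $S'=S\setminus\{p\}$. This gives (i). If $p$ occurred in a member of a $\psi_j$-cluster of size $\mu_j$ in $G'$, that member would be primitive over the others, hence over $C$. So $G'$ is admissible. In (ii), $u$ does not lie in $A$. Thus $\delta(S\cup\{p\}/A)=\rk(Su/A)-|S|>0$ for every finite $S\subseteq G\setminus A$, empty or not.
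\end{proof}

\begin{cor}\label{cor:fill}
Let $K\models T$ be full, let $C\subseteq K$ with $|C|<|K|$, and let $G$ be an admissible graph lying in $C$. Then there is $M\models T_\mu$ with $C\subseteq M\subseteq K$, $|M|\le|C|+\aleph_0$ and $G\subseteq G_M$, such that (i) and (ii) of Lemma \ref{lem:free} hold for $G'=G_M$.
\end{cor}
\begin{proof}
Enlarge $C$ to an elementary substructure of $K$ of size $|C|+\aleph_0$. To its elements $u\in D$ that are not yet arguments assign, one after another, values in $\Gamma_u\cap K$ that are not algebraic over everything chosen so far. This is possible because $K$ is full. Repeat both steps $\omega$ times. The conclusions of Lemma \ref{lem:free} pass to unions of chains of graphs.
\end{proof}

\noindent The next lemma is the purpose of the bounds $\mu_j$.

\begin{lemma}\label{lem:finite}
For each rigid formula $\rho(t,z)$ there is $k\in\N$ such that $\rho(t,c)$ has at most $k$ $G_M$-solutions, for all $M\models T_\mu$ and all $c$ in $M$.
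\end{lemma}
\begin{proof}
Otherwise some $M\models T_\mu$ contains a nonconstant $c$-indiscernible sequence $(s_i)_{i\in\Q}$ of $G_M$-solutions of $\rho(t,c)$. Let $s'$ consist of the points in those places where the sequence is constant, and let $t_i$ be the rest of $s_i$. The $t_i$ are nonempty, pairwise disjoint by indiscernibility, and satisfy $\delta(t_i/cs')\le0$.

For a nonempty set $J$ of places, let $t_i^J$ be the corresponding subtuple of $t_i$. Let $h_J(m)$ be the rank over $\emptyset$ of any $m$ of the tuples $t_i^J$. The differences $h_J(m+1)-h_J(m)$ are nonincreasing, so they have an eventual value $\lambda(J)$. If the $t_i$ with $i$ in some open interval are indiscernible over a tuple $e$, then $h_J(m)\le\rk(e/\emptyset)+m\rk(t_i^J/e)$ for these $i$. Hence
\begin{equation}\label{eq:lambda}
\lambda(J)\le\rk(t_i^J/e).
\end{equation}
Taking $e=cs'$ shows that $\lambda(J)\le|J|$ when $J$ is the set of all places. Fix a minimal nonempty $J$ with $\lambda(J)\le|J|$, and $r\ge1$ with $h_J(r+1)-h_J(r)=\lambda(J)$.

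Let $i,i_1,\dots,i_r$ be distinct and put $e=(t^J_{i_1},\dots,t^J_{i_r})$. We claim that $t_i^J$ is primitive over $e$. First, $\rk(t_i^J/e)=\lambda(J)\le|J|$. The sequence is indiscernible over $e$ on an interval around $i$. So \eqref{eq:lambda} and minimality give $\rk(t_i^{J'}/e)>|J'|$ for $\emptyset\ne J'\subsetneq J$, and (P2) follows. If $|J|=1$, the points $t_l^J$ have distinct arguments. So the argument of $t_i^J$ is not algebraic over $e$, and (P3) follows.

There are finitely many order types of $(i,i_1,\dots,i_r)$. Choose a primitive formula witnessing the claim for each, and let $\psi$ be their disjunction. Then $\psi$ is a code and $\{t_i^J:i\in\Q\}$ is an infinite $\psi$-cluster in $G_M$. This contradicts admissibility.
\end{proof}

\subsection{Axiomatization}

A \textbf{problem} consists of a number $d$, an $\calL$-formula $\theta(x,z)$, a list $P(x)$ of $m\ge0$ tuples of variables from $x$, and a finite set $\Pi$ of primitive formulas $\pi(t;x,z)$. We require that whenever $\theta(b,a)$ holds, $P(b)$ is a graph with $m$ points and
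\[
\rk(b/a)\le d,\qquad \rk(b/aS)<d-|S|\quad\text{for all nonempty }S\subseteq P(b).
\]
Let $M\models T_\mu$ and let $a$ lie in $M$. Call $b$ in $\U$ \textbf{generic} if $\theta(b,a)$ holds and $\rk(b/M)=d$. In that case $\rk(S/M)=d-\rk(b/MS)>|S|$ for all nonempty $S\subseteq P(b)$. Thus no argument of $P(b)$ lies in $M$, the set $G_M\cup P(b)$ is a graph, and $M$ is closed for it.
\begin{itemize}
\item A \textbf{witness} for $a$ over $M$ is a generic $b$ such that $G_M\cup P(b)$ is admissible and no $\pi(t;b,a)$ with $\pi\in\Pi$ has a $(G_M\cup P(b))$-solution.
\item A tuple $b$ in $M$ \textbf{solves} the problem for $a$ in $M$ if $\theta(b,a)$ holds, $P(b)\subseteq G_M$, and no $\pi(t;b,a)$ with $\pi\in\Pi$ has a $G_M$-solution.
\end{itemize}

\begin{lemma}\label{lem:def}
For each problem there is an $\calL_f$-formula $\sigma(z)$ such that, for all $M\models T_\mu$ and $a$ in $M$, there is a witness for $a$ over $M$ if and only if $M\models\sigma(a)$. In that case there is an $\calL(M)$-definable set of dimension $d$ all of whose elements of rank $d$ over $M$ are witnesses.
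\end{lemma}
\begin{proof}
We first find a finite set $\Phi$ of rigid formulas $\rho(t;x,z)$, depending only on the problem, such that a generic $b$ is a witness if and only if no $\rho(t;b,a)$ with $\rho\in\Phi$ has a $G_M$-solution. The tuple $t$ may be empty.

For the condition on $\Pi$, put in $\Phi$ all formulas obtained from some $\pi\in\Pi$ by substituting members of $P(x)$ for some, possibly none, of the points in $t$. These are rigid. For admissibility, suppose $G_M\cup P(b)$ contains a $\psi_j$-cluster with $\mu_j$ members. It does not lie in $M$. By Lemma \ref{lem:cluster}, at least $\mu_j-\beta_j>r_j+j$ members consist of points of $P(b)$. In particular $j<m$. There are finitely many ways to choose $j<m$ and to fill some places of $\mu_j$ many $n_j$-tuples with members of $P(x)$, so that at least $r_j$ tuples are filled completely. For each of them put in $\Phi$ the formula saying that these tuples, with $t$ in the remaining places, form a $\psi_j$-cluster with $\mu_j$ members. This formula is rigid, since each member involving $t$ is primitive over $x$. So $\Phi$ is as required.

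For $\rho\in\Phi$, let the $\calL$-formula $\rho^*(t,z)$ say that $\theta(x,z)\wedge\rho(t;x,z)$ defines a set of dimension $d$ in $x$. If $\rho^*(s,a)$ holds, take $b$ in that set with $\rk(b/as)=d$. Then $b\ind_as$, so subtuples of $s$ have the same rank over $a$ as over $ab$. Hence $\rho^*$ is rigid. Also, if $b$ is generic and $s$ lies in $M$, then $\rho(s;b,a)$ implies $\rho^*(s,a)$.

Let $Y$ be defined by $\theta(x,a)$ together with all $\neg\rho(s;x,a)$, where $\rho\in\Phi$ and $s$ is a $G_M$-solution of $\rho^*(t,a)$. By Lemma \ref{lem:finite}, the number of these formulas is bounded independently of $M$ and $a$. The witnesses are exactly the elements of $Y$ of rank $d$ over $M$. So one exists if and only if $\dim Y=d$. By (R2) and the bound, this is expressed by one $\calL_f$-formula in $a$.
\end{proof}

\begin{defn}
Let $T^*$ extend $T_\mu$ by an axiom for each problem, stating that the problem can be solved for every $a$ satisfying $\sigma(a)$.
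\end{defn}

\begin{prop}\label{prop:exist}
Let $K\models T$ be full of cardinality $\kappa$, and let $M\models T_\mu$ with $M\subseteq K$ and $|M|<\kappa$. Then $K$ expands to a model of $T^*$ such that $M\le K$ and
\begin{itemize}
\item[$(\dagger)$] whenever a problem has a witness for $a$ over $K$, it is solved for $a$ in $K$ by tuples $(b_\xi)_{\xi<\kappa}$ with $\rk(b_\xi/a\,b_{<\xi})=d$.
\end{itemize}
\end{prop}
\begin{proof}
Enumerate $K$ in order type $\kappa$. List the pairs consisting of a problem and a parameter $a$ in $K$ in order type $\kappa$, with each pair occurring $\kappa$ times. We build a continuous $\le$-chain $(M_\alpha)_{\alpha<\kappa}$ inside $K$ with $M_0=M$ and $|M_\alpha|\le|M|+|\alpha|$.

Given $M_\alpha$, Corollary \ref{cor:fill} provides $M'\ge M_\alpha$ containing the $\alpha$-th element of $K$ and the parameter $a$ of the $\alpha$-th pair. If the problem of that pair has no witness for $a$ over $M'$, let $M_{\alpha+1}=M'$. Otherwise there is a witness $b$ in $K$, by Lemmas \ref{lem:def} and \ref{lem:generic}. Apply Corollary \ref{cor:fill} to $C=M'b$ and $G=G_{M'}\cup P(b)$ to get $M_{\alpha+1}$. Then $M'\le M_{\alpha+1}$ by (ii) of Lemma \ref{lem:free}, and $b$ solves the problem in $M_{\alpha+1}$ by (i).

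The union of the chain is an expansion of $K$. By Lemma \ref{lem:closed}(i), $b$ still solves the problem in $K$. A witness for $a$ over $K$ is a witness over each $M'$ containing $a$. So $(\dagger)$ holds, and in particular $K\models T^*$.
\end{proof}

\noindent Let $M\le N$ be models of $T_\mu$. Let $\Sigma(N/M)$ be the set of the following formulas, in variables $x_c$ indexed by the elements of $N$:
\begin{itemize}
\item the formulas of $\tp(N/M)$;
\item ``$x_p$ belongs to the graph of $f$'', for $p\in G_N\setminus M$;
\item ``$\pi(t,x_b)$ has no solution from the graph of $f$'', whenever $\pi$ is primitive and $\pi(t,b)$ has no $G_N$-solution.
\end{itemize}

\begin{lemma}\label{lem:sigma}
Let $M\le N$ be models of $T_\mu$.
\begin{enumerate}[(i)]
\item Let $\Sigma_0(x_b)\subseteq\Sigma(N/M)$ be finite. There are a problem and $a$ in $M$ such that $b$ is a witness for $a$ over $M$, and every tuple solving the problem for $a$ in $M$ satisfies $\Sigma_0$.
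\item A realization of $\Sigma(N/M)$ in an elementary extension $M'$ of $M$ gives an $\calL_f$-embedding $\iota:N\to M'$ over $M$ with $\iota(N)\le M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $a$ containing the parameters of $\Sigma_0$ with $d:=\rk(b/a)=\rk(b/M)$. Let $P(b)$ and $\Pi$ list the points and primitive formulas occurring in formulas of the second and third kind in $\Sigma_0$. For nonempty $S\subseteq P(b)$,
\[
\rk(b/aS)=d-\rk(S/a)\le d-\rk(S/M)<d-|S|.
\]
By (R2), every sufficiently strong $\theta\in\tp(ba)$ completes these data to a problem as required. The tuple $b$ is a witness because $G_M\cup P(b)\subseteq G_N$.

(ii) The map $\iota$ is $\calL$-elementary and commutes with $f$. If $\iota(N)$ is not closed, Lemma \ref{lem:closed}(ii) gives a primitive $\pi$ and $b$ in $N$ such that $\pi(t,\iota b)$ has a $G_{M'}$-solution $s$ with no point in $\iota(N)$. Let $e$ list the points occurring in the finitely many $G_N$-solutions of $\pi(t,b)$. Let $\pi'(t,b,e)$ say that $\pi(t,b)$ holds and that $t$ is disjoint from $e$. Then $\pi'$ is primitive and $\pi'(t,b,e)$ has no $G_N$-solution, while $\pi'(s,\iota b,\iota e)$ holds. This contradicts $\Sigma(N/M)$.
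\end{proof}

\begin{prop}\label{prop:elem}
If $M\le N$ are models of $T^*$, then $M\preceq N$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:sigma}(i) and the axioms, $\Sigma(N/M)$ is finitely satisfiable in $M$. By Lemma \ref{lem:sigma}(ii), after moving by an automorphism, there is $M'\succeq M$ with $N\le M'$. Iterating gives $M=M_0\le N=M_1\le M_2\le\cdots$ with $M_i\preceq M_{i+2}$. Both $M$ and $N$ are elementary substructures of the union.
\end{proof}

\begin{prop}\label{prop:glue}
Let $M_1,\dots,M_k\models T^*$, where $k\le3$, and put $G=\bigcup_iG_{M_i}$. Suppose that
\begin{equation}\label{eq:glue}
\delta(S/M_i)>0\quad\text{for all $i$ and all nonempty finite }S\subseteq G\setminus G_{M_i}.
\end{equation}
Then the $M_i$ have a common elementary extension. Condition \eqref{eq:glue} holds if the $M_i$ are independent over a common subset $A$ that is closed for each $G_{M_i}$, and the sets $G_{M_i}\cap A$ coincide.
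\end{prop}
\begin{proof}
A point $p$ with argument in $M_i$ has $\delta(\{p\}/M_i)\le0$. So by \eqref{eq:glue}, $G$ is a graph, $G\cap M_i=G_{M_i}$, and $M_i$ is closed for $G$. Suppose $G$ contains a $\psi_j$-cluster with $\mu_j>3\beta_j$ members. For some $i$, more than $\beta_j$ members have a point in $M_i$. By Lemma \ref{lem:cluster} the cluster lies in $M_i$, which is impossible. Thus $G$ is admissible. Corollary \ref{cor:fill} and Proposition \ref{prop:exist} give $K\models T^*$ with $M_i\le K$ for all $i$, and Proposition \ref{prop:elem} applies. The last sentence follows from \eqref{eq:add}.
\end{proof}

\subsection{Exchange property}

Let $\cl$ denote algebraic closure in the sense of $\calL_f$. A \textbf{copy} of a model of $T^*$ over a set $A$ is its image, with $f$ transported, under an automorphism of $\U$ over $A$.

\begin{lemma}\label{lem:acl}
Let $N\models T^*$ and $A\subseteq N$. Then $A=\cl(A)$ if and only if $A$ is closed for $G_N$.
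\end{lemma}
\begin{proof}
If $A=\cl(A)$, then $A$ is closed by Lemmas \ref{lem:finite} and \ref{lem:closed}(ii). If $A$ is closed, take a copy $N'$ of $N$ over $A$ with $N'\ind_AN$. By Proposition \ref{prop:glue}, $N$ and $N'$ have a common elementary extension. Hence $\cl(A)\subseteq N\cap N'=A$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $N\models T^*$, let $B\subseteq C\subseteq N$ be closed for $G_N$, and let $a\in N\setminus C$ be in the home sort. Put $A=\cl(Ba)$. Then $A\ind_BC$, and $\delta(S/AC)\ge0$ for every finite $S\subseteq G_N$ with no point in $A$ and no point in $C$.
\end{lemma}
\begin{proof}
For $F\in\{B,C\}$ and finite $S\subseteq G_N\setminus F$, put $\epsilon_F(S)=\rk(aS/F)-|S|$. Since $F$ is closed and $a\notin F$, we have $\epsilon_F(S)\ge1$. Call $S\subseteq G_N\setminus B$ \emph{tight} if $\epsilon_B(S)=1$. The empty set is tight. Since $\epsilon_B$ is submodular, the union of two tight sets is tight.

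Let $A'$ be the $\calL$-algebraic closure of $Ba$ and all tight sets. Suppose $S\subseteq G_N\setminus A'$ is finite and $\delta(S/A')\le0$. Then $\delta(S/BaS_0)\le0$ for some tight $S_0$. So $S_0\cup S$ is tight, and $S$ is empty. Thus $A'$ is closed, and $A\subseteq A'$. Conversely, for tight $S$,
\[
1=\epsilon_B(S)\ge\epsilon_B(S\cap A)+\delta(S\setminus A/A)\ge1+\delta(S\setminus A/A),
\]
so $S$ lies in $A$. Hence $A=A'$.

For tight $S$ we also have $1\ge\delta(S\cap C/B)+\epsilon_C(S\setminus C)$. This forces $S\cap C=\emptyset$ and $\epsilon_C(S)=1$. So $\rk(aS/C)=\rk(aS/B)$, and $A\ind_BC$ follows. Finally let $S$ be as in the statement, and choose a tight $S_0$ with $\rk(S/AC)=\rk(S/CaS_0)$. Then $\delta(S/AC)=\epsilon_C(S_0\cup S)-\epsilon_C(S_0)\ge0$.
\end{proof}

\begin{prop}\label{prop:ep}
$T^*\models\EP$.
\end{prop}
\begin{proof}
Let $B=\cl(B)$ and $b\in\cl(Ba)$, with $a,b$ in the home sort. If $a\notin\cl(Bb)$, then $\cl(Ba)\ind_B\cl(Bb)$ by Lemma \ref{lem:indep}, and so $b\in B$. In the home sort, $\cl$ is the definable closure.
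\end{proof}

\subsection{Open core}

As in \cite{BH12}, we show that open sets cannot separate realizations of the same $\calL$-type.

\begin{prop}\label{prop:open}
Every open set $X$ definable in a model $M$ of $T^*$ is $\calL$-definable.
\end{prop}
\begin{proof}
Let $N\succeq M$, let $a\in X(N)$, and let $b$ in $N$ satisfy $\tp(b/M)=\tp(a/M)$. By compactness it suffices to show that $b\in X(N)$.

Take an open box $Q$ with corners in $N$ such that $a\in Q(N)\subseteq X(N)$. Inside $Q(\U)$ choose an open box around $a$ whose endpoints form a tuple $c$ that is $\acl$-independent over $N$. Then $a\ind_Mc$. Let $b'$ realize $\tp(a/Mc)$ with $b'\ind_{Mc}N$. Then $b'\in Q(\U)$ and $b'\ind_MN$. Since $\tp(b'/M)=\tp(b/M)$, there is a copy $N'$ of $N$ over $M$ in which $b'$ corresponds to $b$. By (R3) we can arrange $N'\ind_{Mb'}N$, and so $N'\ind_MN$. Let $K$ be a common elementary extension of $N$ and $N'$. Then $b'\in Q(K)\subseteq X(K)$. Hence $b'\in X(N')$ and $b\in X(N)$.
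\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Parts (ii) and (iii) are Propositions \ref{prop:ep} and \ref{prop:open}. For (iv), consider the problem with $d=2$, $P(x)=\{x\}$ and $\Pi=\emptyset$ in which $\theta(x,z)$ says that $x$ is in the open box with endpoints $z$. By Lemma \ref{lem:free}, every point of the box of rank $2$ over the model is a witness. So the graph of $f$ meets every nonempty open box.

For (i), let $K\models T$ be full. Apply Corollary \ref{cor:fill} to the empty graph, and expand $K$ as in Proposition \ref{prop:exist}. Let $X$ be an infinite $\calL_f$-definable subset of the home sort of $K$. Take $N\succeq K$ and $e\in X(N)\setminus K$. Then $K\le N$ by Lemma \ref{lem:acl}. By Lemma \ref{lem:sigma}(ii) and Proposition \ref{prop:elem}, $\Sigma(N/K)$ implies $x_e\in X$ in elementary extensions of $K$. Hence so does a finite part $\Sigma_0(x_b)$, where $b$ contains $e$. Take a problem as in Lemma \ref{lem:sigma}(i). As $e\notin K$, we can strengthen $\theta$ so that it implies $\rk(x_b/zx_e)\le d-1$. The $e$-coordinates of the tuples given by $(\dagger)$ are then $|K|$ distinct elements of $X$.
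\end{proof}

\noindent If $T$ expands an ordered group and $\Gamma$ is as in (iv), then $f(x+y)>0$ has the independence property. Indeed, for $e\notin M$ and distinct $a_i\in M$, Lemma \ref{lem:free} lets us give the arguments $e+a_i$ values of arbitrary signs, and the result extends to an elementary extension of $M$ as above.

\section{Question 2}

Skolem functions are obtained by iterating Theorem \ref{thm:step}. For definable choice we need $D$ to be a set of imaginaries at every stage. So we first show that the construction preserves surgical theories.

\subsection{Equivalence relations}

The proof uses amalgamation of three models, a standard tool for controlling imaginaries in generic expansions \cite{CP98}.

\begin{prop}\label{prop:surgical}
If $T$ is surgical, then so is $T^*$.
\end{prop}
\begin{proof}
Suppose that $M\models T^*$ defines an equivalence relation $E$ on the home sort with infinitely many infinite classes. In a sufficiently saturated elementary extension, some infinite class misses $M$ and contains infinitely many elements with the same $\calL_f$-type over $M$. Let $a$ be one of these. View $A=\cl(Ma)$ as an infinite tuple, and let $q$ be its $\calL_f$-type over $M$. For a realization $A_i$ of $q$, let $a_i$ be the entry corresponding to $a$.\newline

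\noindent\emph{Claim. For realizations $A_1\ind_MA_2$ of $q$, the truth of $a_1Ea_2$ depends only on the $\calL$-type $\tp(A_1A_2/M)$.}

Otherwise, after applying an automorphism, we have $N,N'\succeq M$, both containing $A_1$ and $A_2$ as realizations of $q$, such that $a_1Ea_2$ fails in $N$ and holds in $N'$. Enlarging $N'$, choose in it a realization $A_3$ of $q$ with $a_3Ea_1$ and $a_3\notin\cl(A_1A_2)$. By Lemma \ref{lem:indep}, $A_3\ind_MA_1A_2$. Replacing $N'$ by a copy over $A_1A_2$, we may assume $A_3\ind_MN$. For $i=1,2$ choose a copy $N_i$ of $N'$ over $A_iA_3$ such that
\[
N_1\ind_{A_1A_3}N,\qquad N_2\ind_{A_2A_3}NN_1.
\]
Symmetry and transitivity give
\[
N_1\ind_{A_1A_3}NN_2,\qquad N_1\ind_{A_1}N,\qquad N_2\ind_{A_2}N,\qquad N_1\ind_{A_3}N_2.
\]
For the last relation, note that $N_1\ind_{A_1}A_2$ and $A_1\ind_MA_2$ imply $N_1\ind_MA_2$.

We verify \eqref{eq:glue} for $N,N_1,N_2$. By symmetry in the indices $1,2$, it suffices to treat $H\in\{N,N_1\}$. Let $H'$ be the other one of these two models. Let $S$ be a nonempty finite subset of $(G_{H'}\cup G_{N_2})\setminus G_H$, and put $S'=S\cap G_{H'}$ and $S''=S\setminus S'$. Then $S'$ has no point in $A_1$, and $S''\subseteq G_{N_2}$ has no point in $A_2$ and none in $A_3$. By \eqref{eq:add} and Lemma \ref{lem:indep}, applied in $N_2$,
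\[
\delta(S/H)\ge\delta(S'/H)+\delta(S''/NN_1)=\delta(S'/A_1)+\delta(S''/A_2A_3)\ge\delta(S'/A_1).
\]
This is positive if $S'\ne\emptyset$. If $S'=\emptyset$, then $\delta(S/H)$ equals $\delta(S/A_2)$ or $\delta(S/A_3)$, and is again positive.

So the three models have a common elementary extension. There $a_1Ea_3$ and $a_2Ea_3$ hold, while $a_1Ea_2$ fails. This contradiction proves the claim.\newline

\noindent By (R2), independence of two realizations of $q$ is a type-definable condition. So the claim and compactness give an $\calL(M)$-formula $\chi$ such that $a_1Ea_2\Leftrightarrow\chi(A_1,A_2)$ for all independent realizations of $q$. It involves only a finite subtuple $c$ of $A$. Put $q_0=\tp(c/M)$ and $k=\rk(c/M)$. In what follows, independence is over $M$. We have:
\begin{enumerate}[(a)]
\item On any three independent realizations of $q_0$, the formula $\chi$ agrees off the diagonal with an equivalence relation.
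\item Among the independent pairs of realizations of $q_0$, some satisfy $\chi$ and some do not.
\end{enumerate}
For (a), place the three tuples in independent copies over $M$ of a model containing $A$, and use Proposition \ref{prop:glue}. For (b), by Lemma \ref{lem:indep} it suffices to find realizations $A_1,A_2$ of $q$ with $a_2\notin A_1$, once with $a_1Ea_2$ and once without. The former exist by the choice of $a$. For the latter, let $A_2$ realize a coheir of $q$ over $A_1$, and recall that the class of $a_1$ misses $M$.

Let $c_1,c_2$ be independent realizations of $q_0$ with $\chi(c_1,c_2)$. By (a), $\chi(c_1,y)$ and $\chi(c_2,y)$ agree on all realizations of $q_0$ of rank $k$ over $Mc_1c_2$. By compactness there is $\xi(y)\in q_0$ such that $c_1\approx c_2$, where $x\approx x'$ means
\[
\dim\{y:\xi(y)\wedge\neg(\chi(x,y)\leftrightarrow\chi(x',y))\}<k.
\]
This is an $\calL(M)$-definable equivalence relation. The code of the class of $c_1$ is definable over both $Mc_1$ and $Mc_2$, so it has rank $0$ over $M$. By (R4) it belongs to $M$. Therefore all realizations of $q_0$ are $\approx$-equivalent.

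Now let $c_1',c_2'$ be any independent realizations of $q_0$. By (b) and (R3) there is $c_3'\models q_0$, independent from $c_1'c_2'$, with $\chi(c_1',c_3')$. Since $c_1'\approx c_2'$, also $\chi(c_2',c_3')$. Then $\chi(c_1',c_2')$ by (a). This contradicts (b).
\end{proof}

\subsection{Skolem expansions}

A function on a set of imaginaries can be regarded as a relation on the home sort. In this way each completion of $T^*$ is again a theory as in the hypothesis of Theorem A.

\begin{proof}[Proof of Theorem A]
Let $K_0$ be a full model of $T$. We build successive expansions $K_n$ of $K_0$, in countable languages $\calL_n$, by applying Theorem \ref{thm:step} to the theory of the previous one. Each $K_n$ is full and its theory has the exchange property. If $T$ is surgical, then so are all these theories, by Proposition \ref{prop:surgical}.

In the first step we add a unary function with dense graph. In each later step we treat a parameter-free formula $\varphi(x,y)$ of the current language with $|y|=1$, arranging that every such formula of $\bigcup_n\calL_n$ is treated. Write $X_a$ for the set defined by $\varphi(a,y)$. By Lemma \ref{lem:uf}, the set $D_0$ of all $a$ with $X_a$ infinite is $\emptyset$-definable. If it is empty, do nothing. Otherwise, if $T$ is not surgical, take $D=D_0$ and $\Gamma_a=X_a$. If $T$ is surgical, let $D$ be the quotient of $D_0$ by the relation $X_a=X_b$, and put $\Gamma_{[a]}=X_a$.

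Let $\widetilde T$ be the theory of the union of these expansions. Every formula belongs to some $\calL_n$. So (1) follows from Theorem \ref{thm:step}(ii), and (2) from finitely many applications of Theorem \ref{thm:step}(iii). The first step gives (3). The new functions select an element from each infinite $X_a$, and from a nonempty finite $X_a$ we select its minimum. For sets of tuples we select one coordinate at a time. This gives (4). If $T$ is surgical, the selected element depends only on the set $X_a$, so $\widetilde T$ has definable choice.

Conversely, suppose $\widetilde T$ has the exchange property and definable choice. Then the classes of any definable equivalence relation on the home sort are the fibers of a definable function to the home sort. By Lemma \ref{lem:uf}, only finitely many are infinite. So $T$ is surgical.
\end{proof}

\begin{proof}[Proof of Corollary B]
An o-minimal theory has the exchange property, and its models are interdefinable with their open cores. It is also surgical. Indeed, the union of the interiors of the classes of a definable equivalence relation is a finite union of open intervals. Each of these lies in one class by definable connectedness, and each infinite class meets one of them. Finally, $\calR$ is full, since its infinite definable subsets of $\R$ contain intervals. Apply the preceding proof with $K_0=\calR$, and let $(\calR,f)$ be $K_1$.
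\end{proof}

\begin{proof}[Proof of Corollary C]
Let $T$ be the given $\calL$-theory. After Morleyizing, it is model complete. Let $\operatorname{DLO}$ be the theory of dense linear orders without endpoints in a new symbol. By Winkler \cite{W75}, the union of two model complete theories in disjoint languages, both eliminating $\exists^\infty$, has a model companion. Let $T'$ be the model companion of $T\cup\operatorname{DLO}$. It contains $T\cup\operatorname{DLO}$, since that theory is inductive.

Let $N\models T'$ and let $A\subseteq N$ be algebraically closed in the sense of $\calL$. In an $\calL$-elementary extension, take an $\calL$-conjugate $N'$ of $N$ over $A$ with $N\cap N'=A$, and transport the order to $N'$. The two orders extend to a linear order on $N\cup N'$, and then to a dense order without endpoints on a larger model of $T$. Embed the result in a model of $T'$. By model completeness, $N$ and $N'$ are elementary substructures of it. Hence $A$ is algebraically closed in the sense of $T'$. So algebraic closure is unchanged, and $T'\models\EP$. Now apply Theorem A to a completion of $T'$. The resulting theory is geometric by Lemma \ref{lem:uf}.
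\end{proof}

\end{document}
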